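\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\dv}{div}

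\begin{document}

\title[Realization of inner Lipschitz geometries]
{Realization of inner Lipschitz geometries by normal complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which inner rates a normal complex surface singularity can have. For a graph weighted by self-intersections, multiplicities and rates, we give a finite arithmetic criterion that is necessary and sufficient for the graph to come from such a singularity, the genera of the exceptional curves being left free. As a consequence, every graph whose rates obey the minimum principle occurs in the bi-Lipschitz classification of Birbrair, Neumann and Pichon. We also show that every negative definite graph with at least two vertices carries arbitrarily many inner Lipschitz geometries once its genera are large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

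A classification in Lipschitz geometry has two halves: finding a complete invariant, and finding the values that it takes. For real semialgebraic surface germs with the inner distance, the first half is due to Birbrair \cite{Birbrair} and the second to Birbrair and Sobolevsky \cite{BirbrairS}. Fernandes and Sampaio \cite{FernandesS} gave a global classification, and Sampaio \cite{Sampaio} showed that inversion reduces the Lipschitz geometry at infinity of definable sets to the local one.

For complex surfaces the second half is missing already in the local case. The first half is the following result.

\begin{theorem}[Theorem 1.9 in \cite{BNP}]\label{thm:BNP}
The inner Lipschitz geometry of a normal complex surface germ determines, and is determined by, the following data:
\begin{enumerate}
\item a certain decomposition of its link into Seifert manifolds glued along tori;
\item a rational weight $q\geq 1$ for each piece, adjacent pieces having different weights;
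\item the homotopy class of a foliation by surfaces of the union of the pieces of weight $>1$.
\end{enumerate}
\end{theorem}

The weights are the \emph{inner rates} of certain curves on a resolution. The inner rate of a curve measures how fast the corresponding part of the link shrinks as we approach the singular point.

\begin{question}\label{question}
Which systems of inner rates on a resolution graph come from a normal surface singularity?
\end{question}

We answer this question when the genera of the exceptional curves are left free. Let $\Gamma$ be a graph in which each vertex $v$ carries a self-intersection $-b_v$, a multiplicity $m_v$ and a rate $q_v$, and put $\ell_v=b_vm_v-\sum_{w\sim v}m_w$. Our main result is the following.

\begin{customthm}{\ref*{main_theorem}}
A weighted graph $(\Gamma,b,m,q)$ comes from an adapted resolution of a normal complex surface germ if and only if
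\begin{itemize}
\item[(a)] adjacent vertices have different rates, some vertex has rate $1$, $\ell_v>0$ when $q_v=1$, and $\ell_v=0$ when $q_v>1$; and
\item[(b)] it admits a marking.
\end{itemize}
\end{customthm}

The terms are defined in Section \ref{sec:main}. Every normal surface germ has adapted resolutions, and (b) is a finite check. When the rates are integers, (b) says that
$$
\sum_{w\sim v,\ w\in J}m_w(q_w-q_v)\ \leq\ \ell_v+\sum_{w\sim v,\ q_w<q_v}m_w(q_v-q_w)
$$
for every vertex $v$ and every connected component $J$ of the subgraph $\{q>q_v\}$. In general the denominators of the rates also play a role. The full statement says, moreover, that all sufficiently large genera occur, except at certain vertices that we keep rational.

The closest earlier results go in the opposite direction. Belotto da Silva, Fantini and Pichon \cite{BFP} computed the inner rates from the topology, a generic hyperplane section and a generic polar curve. Their formula restricts the rates because the polar curve is effective, but for fixed weights this restriction disappears when the genera are large. Condition (b) does not (see Example \ref{ex:obstruction}). With N\'emethi, they proved that a fixed topological type allows only finitely many configurations \cite{BFNP}. See also \cite{NagyN} for recent work on inner rates. Cherik \cite{Cherik1} realized the inner rates of any primary ideal on a germ with an isolated singularity, in general not normal, and extended Theorem \ref{thm:BNP} to non-isolated singularities \cite{Cherik2}.

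Our proof of necessity uses the local normal form of Hsiang and Pati \cite{HsiangP}. For sufficiency we build by plumbing a surface with two prescribed functions $x,y$. For one function this goes back to Winters \cite{Winters} and Neumann and Pichon \cite{NeumannP}. The idea of removing Hurwitz obstructions by raising the genus is used in \cite{ABBR} to lift harmonic morphisms. The remaining difficulty is that the rates of a normal germ depend on \emph{all} its functions, and plumbing controls only two. We overcome it by choosing curves on which there are very few sections of small degree, and applying a minimum principle on the graph.

The answer has limits. We do not decide Question \ref{question} for prescribed small genera, and we do not prescribe the foliation in item (3) of Theorem \ref{thm:BNP}. Nor do we treat affine surfaces at infinity, where a plumbing need not be algebraic.

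In Section \ref{sec:main}, we prove the main theorem, using a result on curves that is proved independently in Section \ref{sec:key}. In Section \ref{sec:consequences}, we give the consequences stated in the abstract (Corollaries \ref{cor:graphs} and \ref{cor:many}).

\bigskip

\noindent{\bf Notation:}
\begin{itemize}
\item Graphs are finite and connected and have no loops. Multiple edges are allowed.
\item A sum over $w\sim v$ has one term for each edge at $v$, where $w$ is the other end of that edge.
\item $\den(s)$ is the denominator of a rational number $s$ in lowest terms.
\item $\mm$ is the maximal ideal of a germ $(X,0)$, and $\ord_v$ is the order of vanishing along a curve $E_v$.
\item A lipeomorphism is a bi-Lipschitz homeomorphism.
\end{itemize}

\section{Main result}\label{sec:main}

Let $(X,0)$ be a normal complex surface germ, possibly smooth. Let $(Y,E)\to(X,0)$ be a resolution such that $E=\bigcup E_v$ is a simple normal crossings divisor. Let $\Gamma$ be its dual graph, let $E_v^2=-b_v$, and let $g_v$ be the genus of $E_v$. The {\bf multiplicity} $m_v$ and the {\bf inner rate} $q_v$ are given by
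$$
m_v=\min_{z\in\mm}\ord_v z,\qquad m_v+m_vq_v-1=\min_{z,z'\in\mm}\ord_v(dz\wedge dz').
$$
Two curves transverse to $E_v$ at general points cut the sphere of radius $r$ in sets at inner distance comparable to $r^{q_v}$ (see \cite{BFP,Cherik2}).

We call the resolution {\bf adapted} if $\mm\cO_Y=\cO_Y(-\sum m_vE_v)$ and if, near each double point of $E$, some form $dz\wedge dz'$ has divisor exactly $\sum(m_v+m_vq_v-1)E_v$. Any resolution becomes adapted after finitely many blow-ups, since it suffices to make invertible both $\mm\cO_Y$ and the sheaf generated by the forms $dz\wedge dz'$.

\begin{definition}
A {\bf weighted graph} $(\Gamma,b,m,q)$ is a graph $\Gamma$ together with positive integers $b_v,m_v$ and a number $q_v\in\frac1{m_v}\Z$, $q_v\geq1$, for each vertex $v$. It is {\bf realizable} if it comes from an adapted resolution of a normal complex surface germ.
\end{definition}

A {\bf cluster above $v$} is a connected component $J$ of the subgraph spanned by $\{w;\,q_w>q_v\}$ that contains a neighbour of $v$. Its {\bf level} is $s(J)=q_v$. This is the largest rate of a vertex outside $J$ adjacent to $J$, so it depends only on $J$. We put
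$$
\ell_v=b_vm_v-\sum_{w\sim v}m_w,\qquad
D_v=\ell_v+\sum_{w\sim v,\ q_w<q_v}m_w(q_v-q_w)
$$
and, for a cluster $J$ above $v$,
$$
D_v(J)=\sum_{w\sim v,\ w\in J}m_w(q_w-q_v).
$$

\begin{definition}
Suppose that some clusters are declared to be marked. Let $\nu_v$ be the least common multiple of the numbers $\den s(J)$ over the marked clusters $J$ containing $v$, with $\nu_v=1$ if there is none. Let $e_v=\den(\nu_vq_v)$. The choice is a {\bf marking} if, for every vertex $v$,
\begin{itemize}
\item[(M1)] $m_vs(J)\in\Z$ for every marked cluster $J$ that contains $v$ or a neighbour of $v$;
\item[(M2)] $D_v(J)\leq e_vD_v$ for every marked cluster $J$ above $v$;
\item[(M3)] the sum of the $D_v(J)$ over the unmarked clusters $J$ above $v$ is at most $D_v$.
\end{itemize}
Given a marking, we write $N_v=e_vD_v$. A vertex $v$ is {\bf linear} if it has exactly two edges, one to a vertex of smaller rate and one to an unmarked cluster $J$ above $v$ with $D_v(J)=D_v$.
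\end{definition}

We will expand functions along the exceptional curves as follows.

\begin{lemma}\label{lem:expansion}
Let $C$ be a smooth connected curve in a smooth complex surface. Let $x,z$ be holomorphic near $C$, with $\dv x=mC$, $m>0$, and $dx\wedge dz\not\equiv0$. Put $j=\ord_C(dx\wedge dz)-m+1$. For a local branch $u$ of $x^{1/m}$ we have
$$
z=\sum_{i<j}a_iu^i+\zeta u^j+O(u^{j+1}),
$$
where the $a_i$ are constants and $\zeta$ is a non-constant function on $C$. The expansion continues along every path in $C$ with the same $a_i$. If a loop multiplies $u$ by $\epsilon$, then it multiplies $\zeta$ by $\epsilon^{-j}$, and $\epsilon^i=1$ whenever $a_i\neq0$.
\end{lemma}

\begin{proof}
In local coordinates $(u,u')$ we have $dx\wedge dz=mu^{m-1}\frac{\partial z}{\partial u'}\,du\wedge du'$. Hence $\partial z/\partial u'$ has order $j$ along $C$, which gives the expansion. It is unique once $u$ is chosen, and the other assertions follow.
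\end{proof}

We call $\sum_{i<j} a_ix^{i/m}$ the {\bf centre} and $\zeta$ the {\bf leading coefficient} of $z$ along $C$. Changing the branch $u$ replaces the centre by a {\bf conjugate}, that is, by its image under a substitution $x^s\mapsto \exp(2\pi \sqrt{-1}\,ns)x^s$ with $n\in\Z$.

\begin{theorem}\label{main_theorem}
A weighted graph $(\Gamma,b,m,q)$ is realizable if and only if
\begin{itemize}
\item[(a)] adjacent vertices have different rates, some vertex has rate $1$, $\ell_v>0$ when $q_v=1$, and $\ell_v=0$ when $q_v>1$; and
\item[(b)] it admits a marking.
\end{itemize}
Moreover, assume (a) and fix a marking. Then the $N_v$ are positive integers, and there is $g_0$ such that the graph is realized with any genera $(g_v)$ for which each vertex satisfies one of the following:
\begin{enumerate}
\item $N_v\geq2$ and $g_v\geq g_0$;
\item $g_v=0$, and either $N_v=1$ or $v$ is linear.
\end{enumerate}
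\end{theorem}

\begin{proof}
\noindent{\bf Necessity.} Take an adapted resolution, and let $x,y$ be generic linear combinations of generators of $\mm$. They generate $\mm\cO_Y$, whose degree on $E_v$ is $\ell_v$. Thus $\ell_v\geq0$ is the degree of $y/x$ on $E_v$, and some $\ell_v$ is positive by negative definiteness. The strict transform of $\{x=0\}$ avoids the double points of $E$ and the curves with $\ell_v=0$. Also $\ord_v(dx\wedge dy)=m_v+m_vq_v-1$, and this form has no other zeros near the double points.

Let $E_v^\circ$ be $E_v$ minus the double points and that strict transform. Apply Lemma \ref{lem:expansion} to $y$ along $E_v^\circ$, where $j=m_vq_v$. Fixing a branch of $x^{1/m_v}$, we obtain a centre $\xi_v$, with exponents $<q_v$, and a leading coefficient $h_v$. In particular $q_v=1$ if and only if $y/x$ is non-constant on $E_v$, that is, $\ell_v>0$. In this case $\xi_v=0$ and $h_v=y/x$.

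At a point of $E_v\cap E_w$, choose coordinates with $E_v=\{u_v=0\}$, $E_w=\{u_w=0\}$ and $x=u_v^{m_v}u_w^{m_w}$. If $y=\sum y_{ij}u_v^iu_w^j$, then
$$
dx\wedge dy=x\sum(m_vj-m_wi)y_{ij}u_v^iu_w^j\,\frac{du_v\wedge du_w}{u_vu_w}.
$$
The sum is a unit times $u_v^{m_vq_v}u_w^{m_wq_w}$. Therefore $q_v\neq q_w$, which completes the proof of (a). Collecting the terms with $m_vj=m_wi$, we also get
\begin{equation}\label{eq:normal_form}
y=\eta(x)+u_v^{m_vq_v}u_w^{m_wq_w}\cdot(\text{unit}),
\end{equation}
where $\eta=\sum\eta_sx^s$ is a series whose exponents satisfy $m_vs,m_ws\in\Z$. So $\xi_v$ and $\xi_w$ are conjugate to the truncations of $\eta$ below $q_v$ and below $q_w$. Continue the chosen branch of $x^{1/m_v}$ towards the double point, and conjugate $\eta$ accordingly. Then $\eta=\xi_v+\eta_{q_v}x^{q_v}+\cdots$ and
\begin{equation}\label{eq:h}
h_v=\eta_{q_v}+u_w^{m_w(q_w-q_v)}\cdot(\text{unit}).
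\end{equation}

Let $J$ be a cluster. Since $J$ is connected and all its rates exceed $s(J)$, the part of $\xi_w$ with exponents $\leq s(J)$ is the same for all $w\in J$, up to conjugation. We mark $J$ if the coefficient of $x^{s(J)}$ in it is not zero. In that case $s(J)$ is an exponent of $\eta$ for every edge with an end in $J$, which gives (M1).

For every marked $J$ containing $v$, the exponent $s(J)$ occurs in $\xi_v$. Hence a conjugation that fixes $\xi_v$ has $n\in\nu_v\Z$, and it multiplies $x^{q_v}$ by an $e_v$-th root of unity. By Lemma \ref{lem:expansion}, the function $H=h_v^{e_v}$ is single valued on $E_v^\circ$. It is meromorphic on $E_v$, of degree $e_vD_v$. Indeed, if $q_v=1$ then $H=y/x$, and if $q_v>1$ we count the poles by \eqref{eq:h}.

Let $J$ be a marked cluster above $v$. At the double points leading to $J$, the polynomials $\xi_v+\eta_{q_v}x^{q_v}$ are conjugate to one another. So $H$ takes the same non-zero value at all these points, with local degrees $m_w(q_w-q_v)$. This gives (M2). At the double points leading to unmarked clusters above $v$, the function $H$ vanishes to order $e_vm_w(q_w-q_v)$. This gives (M3).

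\medskip

\noindent{\bf Sufficiency.} Assume (a) and fix a marking. We have $D_v>0$ for all $v$. This is clear if $q_v=1$ or if $v$ has a neighbour of smaller rate. Otherwise there is a cluster above $v$, and we use (M2) or (M3).

Choose distinct positive real numbers $\gamma_J$ for the marked clusters, and put $\gamma_J=0$ for the others. Define
$$
\xi_v=\sum_{J\ni v}\gamma_Jx^{s(J)},
$$
a polynomial in $x^{1/\nu_v}$. We construct a surface with two functions $x,y$ from charts for the edges and charts for the vertices.

\medskip

\noindent\emph{Charts for the edges.} Consider an edge with ends $v,w$, where $q_v<q_w$. Every cluster containing $v$ contains $w$. The other clusters containing $w$ have level $\geq q_v$, with equality only for the one above $v$. So $\nu_v$ divides $\nu_w$, which divides $m_v$ and $m_w$ by (M1). On a small bidisc with coordinates $(u_v,u_w)$, put $x^s=u_v^{m_vs}u_w^{m_ws}$ for $s\in\frac1{\nu_w}\Z$, and
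$$
y=\xi_w+u_v^{m_vq_v}u_w^{m_wq_w}.
$$
There $dx\wedge dy$ is a non-zero constant times $x\,u_v^{m_vq_v-1}u_w^{m_wq_w-1}du_v\wedge du_w$.

Now fix a vertex $v$, and write $\nu=\nu_v$, $e=e_v$, $a=m_v/\nu$ and $k=m_vq_v$. Then $a=\rho e$ and $k=\rho p$, where $\rho=\gcd(a,k)$ and $p=e\nu q_v$ is prime to $e$. On the chart of any edge from $v$ to a neighbour $w$ we have
\begin{equation}\label{eq:leading}
x^{1/\nu}=u_v^{a}u_w^{m_w/\nu},\qquad
y-\xi_v=u_v^{k}\big(\gamma\,u_w^{m_wq_v}+u_w^{m_wq_w}+O(u_v)\big).
\end{equation}
Here $\gamma=0$ if $q_w<q_v$, and $\gamma=\gamma_J$ if $w$ lies in the cluster $J$ above $v$.

\medskip

\noindent\emph{Charts for the vertices.} The numbers $em_w(q_w-q_v)=em_wq_w-pm_w/\nu$ are integers, so $N_v$ is a positive integer. By (M1), $m_w(q_w-q_v)$ is itself an integer when $w$ is in a marked cluster above $v$. Since $q_v\ell_v=\ell_v$, we have
\begin{equation}\label{eq:balance}
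D_v-\sum_{J\text{ above }v}D_v(J)=b_vm_vq_v-\sum_{w\sim v}m_wq_w\in\Z.
\end{equation}
Hence the difference $r_v$ between the two sides of (M3) is a non-negative integer.

We choose a compact connected curve $E_v$ of genus $g_v$ and a map $H\colon E_v\to\PP^1$ of degree $N_v$. It has a point $P_w$ for each edge from $v$ to a neighbour $w$, and the following fibres.
\begin{itemize}
\item Over $\infty$: if $q_v>1$, the points $P_w$ with $q_w<q_v$, of order $em_w(q_v-q_w)$. If $q_v=1$, we take $\ell_v$ simple poles.
\item Over $0$: the points $P_w$ with $w$ in an unmarked cluster above $v$, of order $em_w(q_w-q_v)$, and $r_v$ further points of order $e$.
\item Over $\gamma_J^e$, for each marked $J$ above $v$: the points $P_w$ with $w\in J$, of order $m_w(q_w-q_v)$, and $N_v-D_v(J)$ unramified points. This uses (M2).
\end{itemize}
We call the ramification points of $H$ outside these fibres {\bf free}. In case (2) of the statement, we take for $H$ the $N_v$-th power of a coordinate on $\PP^1$, and there are no free ramification points. In case (1), we take $H$ from Proposition \ref{prop:curves}(a).

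Let $A=\sum_{w\sim v}(m_w/\nu)P_w$, and add to $A$ the polar divisor of $H$ when $q_v=1$. Then $\deg A=ab_v$. The divisor $B=(pA+\dv H)/e$ is integral and effective. Its coefficient at $P_w$ is $m_wq_v$ or $m_wq_w$, according as $\gamma\neq0$ or $\gamma=0$ in \eqref{eq:leading}. Its other points are the $r_v$ further zeros of $H$, each with coefficient $1$.

Write $\alpha e+\beta p=1$ with $\alpha,\beta\in\Z$, and put $\cM=\cO(\alpha A+\beta B)$. Since $eB$ is linearly equivalent to $pA$, we have $\cM^e\cong\cO(A)$ and $\cM^p\cong\cO(B)$. So there are sections $\sigma$ of $\cM^e$ and $\tau$ of $\cM^p$ with
$$
\dv\sigma=A,\qquad\dv\tau=B,\qquad\tau^e/\sigma^p=H.
$$
As $\deg\cM=\rho b_v$, there is a line bundle $\cN$ of degree $b_v$ with $\cN^\rho\cong\cM$. In case (1), we take $\cN$ from Proposition \ref{prop:curves}(b). We regard $\sigma$ and $\tau$ as functions on the total space of $\cN^{-1}$, homogeneous of degrees $a$ and $k$ on the fibres. On this space we put
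$$
x^{1/\nu}=\sigma,\qquad y=\xi_v+\tau.
$$

\medskip

\noindent\emph{Gluing.} Near $P_w$, choose a coordinate $u_w$ on $E_v$ in which $H=(\gamma+u_w^{m_w(q_w-q_v)})^e$. Then choose a fibre coordinate $u_v$ in which $\sigma=u_v^au_w^{m_w/\nu}$. It follows that
$$
\tau=u_v^k\big(\gamma\,u_w^{m_wq_v}+u_w^{m_wq_w}\big)
$$
up to an $e$-th root of unity. We remove this factor by multiplying $u_v$ by an $a$-th root of unity, which is possible because $\gcd(e,p)=1$.

These formulas agree with \eqref{eq:leading} except for the term $O(u_v)$. To absorb it, consider a small annulus $\{u_v=0,\ \delta<|u_w|<2\delta\}$ in the chart of the edge. There $H$ is finite, non-zero and unramified. Near the annulus, the equations
$$
H(\tilde u_w)=\frac{(y-\xi_v)^e}{x^{p/\nu}}=H(u_w)+O(u_v),\qquad
\tilde u_v^{a}\tilde u_w^{m_w/\nu}=u_v^{a}u_w^{m_w/\nu}
$$
have a unique solution with $\tilde u_w=u_w+O(u_v)$ and $\tilde u_v=u_v+O(u_v^2)$. In these coordinates $x^{1/\nu}=\sigma(\tilde u_v,\tilde u_w)$ and $y-\xi_v=\tau(\tilde u_v,\tilde u_w)$.

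Remove from the chart of $v$ the part over the discs $\{|u_w|\leq\delta\}$. Glue the rest to the charts of the edges by these coordinate changes, and shrink all charts to thin neighbourhoods of their curves. This plumbing gives a smooth surface $Y$, a divisor $E=\bigcup E_v$ with dual graph $\Gamma$, and holomorphic functions $x,y$ on $Y$. The coordinate changes induce the identity on $E_v$ and on its normal bundle. So the conormal bundle of $E_v$ is $\cN$, and $E_v^2=-b_v$.

Let $Z=\sum m_vE_v$. The numbers $Z\cdot E_v=-\ell_v$ are non-positive and not all zero, and $\Gamma$ is connected. Hence the intersection matrix is negative definite. By Grauert's theorem \cite{Grauert}, $E$ contracts to a point of a normal surface $(X,0)$, and $x,y\in\mm$.

By construction, $x$ and $y$ generate $\cO_Y(-Z)$, and
\begin{equation}\label{eq:divisors}
\dv x=Z+L,\qquad \dv(dx\wedge dy)=\sum(m_v+m_vq_v-1)E_v+\Pi.
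\end{equation}
Here $L$ consists of the reduced fibres over the poles of $H$ on the curves of rate $1$, and $\Pi$ consists of the fibres over the free ramification points. To check the second formula on the chart of $v$, write $\sigma=u^aS$ and $\tau=u^kT$ with a fibre coordinate $u$. Then
$$
dx\wedge dy=\nu\rho\,\sigma^{\nu-1}u^{a+k-1}\,ST\,du\wedge\frac{dH}{H},
$$
and on this chart the zeros of $ST$ cancel the poles of $dH/H$.

It remains to show that no other function of $\mm$ changes the multiplicities or the rates. Let $E_v^\circ$ be $E_v$ minus $L$ and the double points.

\begin{claim}\label{claim:rates}
For all $z\in\mm$ and all $v$, we have $\ord_v(dx\wedge dz)\geq m_v+m_vq_v-1$.
\end{claim}

\begin{proof}
We may assume that the meromorphic function $\phi=(dx\wedge dz)/(dx\wedge dy)$ is not zero. Put $\lambda_v=\ord_v(\phi)/m_v$, and suppose that $\lambda=\min_v\lambda_v<0$. Choose $v$ with $\lambda_v=\lambda$. Then
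$$
\Phi=\big(\phi^{m_v}x^{-\lambda m_v}\big)\big|_{E_v}
$$
is a non-zero meromorphic function on $E_v$. By \eqref{eq:divisors} and the minimality of $\lambda$, its poles lie in $\Pi$. It vanishes on $L\cap E_v$, and at each $P_w$ with $\lambda_w>\lambda$.

We show that $\Phi$ has no poles. In case (2), $\Pi$ does not meet $E_v$, so assume that we are in case (1). Apply Lemma \ref{lem:expansion} along $E_v^\circ$, with a branch $u$ of $x^{1/m_v}$ such that $u^a=x^{1/\nu}$. The leading coefficient $h$ of $y$ satisfies $h^e=H$. The leading coefficient $\zeta$ of $z$ occurs at the index $j=m_v(q_v+\lambda)$. We have $j<k$, and $j>0$ because $z$ vanishes on $E$. Moreover
$$
\Phi=(d\zeta/dh)^{m_v}.
$$
Near each point of $E_v\setminus E_v^\circ$ the function $\Phi$ is bounded, and $h$ is a constant plus a non-zero rational power of a local coordinate. Integrating along radii, we obtain $|\zeta|\leq C(1+|h|)$ there.

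By Lemma \ref{lem:expansion}, $\omega=\zeta u^j$ is a single-valued section of $\cN^j$ on $E_v^\circ$. By the last estimate it is meromorphic on $E_v$, and $\omega^a/\sigma^j=\zeta^a$ has degree at most $aN_v$. Proposition \ref{prop:curves}(b) now gives $\zeta=R(H)h^i$ for a rational function $R$ and an integer $i$. At a free ramification point, $\zeta$ is finite and $h$ is finite and non-zero. Thus $\zeta$ is locally a holomorphic function of $h$, and $d\zeta/dh$ is finite.

So $\Phi$ is constant, and it has no zeros. Therefore $L$ does not meet $E_v$, and $\lambda_w=\lambda$ for all neighbours $w$ of $v$. Since $\Gamma$ is connected, $L$ meets no curve at all. This contradicts the existence of a vertex of rate $1$.
\end{proof}

\begin{claim}\label{claim:mult}
For all $z\in\mm$ and all $v$, we have $\ord_vz\geq m_v$.
\end{claim}

\begin{proof}
Put $\mu_v=\ord_v(z)/m_v$, and suppose that $\mu=\min_v\mu_v<1$. Note that $\mu>0$. Choose $v$ with $\mu_v=\mu$. By Claim \ref{claim:rates}, in the expansion of $z$ along $E_v^\circ$ the coefficients of $u^i$ with $i<m_v$ are constant. So $z^{m_v}x^{-\mu m_v}$ restricts to a non-zero constant on $E_v$. If $G$ is the strict transform of $\dv z$, this means that
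$$
\sum_{w\sim v}m_w(\mu_w-\mu)P_w+G|_{E_v}-\mu L|_{E_v}=0.
$$
The divisor $L|_{E_v}$ is reduced and avoids the $P_w$, and $\mu$ is not an integer. Hence $L$ does not meet $E_v$, and then $\mu_w=\mu$ for all neighbours $w$. We reach the same contradiction as before.
\end{proof}

By Claim \ref{claim:mult}, $\mm\cO_Y=\cO_Y(-Z)$. Take coordinates $(u,u')$ at a point of $E_v^\circ$ with $x=u^{m_v}$. By the two claims, every $z\in\mm$ satisfies
$$
\ord_v\frac{\partial z}{\partial u}\geq m_v-1,\qquad\ord_v\frac{\partial z}{\partial u'}\geq m_vq_v.
$$
Hence $\ord_v(dz\wedge dz')\geq m_v+m_vq_v-1$ for all $z,z'\in\mm$. By \eqref{eq:divisors}, equality holds for $dx\wedge dy$, and this form has no other zeros near the double points. So the resolution is adapted and has the prescribed multiplicities and rates.
\end{proof}

\section{A key result on curves}\label{sec:key}

We use the following case of Castelnuovo's inequality \cite[Section 3.11]{Stichtenoth}: if the function field of a compact curve of genus $g$ is generated by two non-constant functions of degrees $d_1$ and $d_2$, then $g\leq(d_1-1)(d_2-1)$.

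\begin{proposition}\label{prop:curves}
Let $N\geq2$ and $\rho,e,p\geq1$ be integers with $\gcd(e,p)=1$, and put $a=\rho e$ and $k=\rho p$. Fix a finite set $\Sigma\subset\PP^1$ and a partition of $N$ for each of its points. For all sufficiently large $g$, the following hold.
\begin{itemize}
\item[(a)] There are a compact connected curve $C$ of genus $g$ and a map $H\colon C\to\PP^1$ of degree $N$, with monodromy group $S_N$, which has the prescribed ramification over $\Sigma$ and only simple branching elsewhere.
\item[(b)] Let $\cM$ be a line bundle on $C$ of degree divisible by $\rho$. Let $\sigma$ and $\tau$ be sections of $\cM^e$ and $\cM^p$ with $\tau^e/\sigma^p=H$, and assume that the zeros of $\sigma$ lie over $\Sigma$. Then $\cM$ has a $\rho$-th root $\cN$ with the following property. If $0<j<k$ and $\omega$ is a non-zero meromorphic section of $\cN^j$ with $\deg(\omega^a/\sigma^j)\leq aN$, then
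$$
\omega=R(H)\,\tau^i\sigma^{i'}
$$
for a rational function $R$ and integers $i,i'$ with $ik+i'a=j$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Choose permutations with the prescribed cycle types, and append transpositions so that the product is the identity. Then append pairs of equal transpositions until the list generates $S_N$. Riemann's existence theorem gives a connected cover. Each further pair raises its genus by one.

(b) Since $S_N$ is primitive, there is no field strictly between $\C(H)$ and $\C(C)$. By Castelnuovo's inequality, for large $g$ every function on $C$ of degree at most $2aN$ belongs to $\C(H)$.

Suppose first that $\rho$ divides $j$. Write $j=ik+i'a$ with $0\leq i<e$. Then $f=\omega/(\tau^i\sigma^{i'})$ is a function, and $f^a=(\omega^a/\sigma^j)H^{-\rho i}$. So $\deg f\leq2N$ and $f\in\C(H)$, as required. This holds for every root $\cN$.

It remains to choose $\cN$ so that no such $\omega$ exists when $\rho$ does not divide $j$. If $\omega$ exists, then $\omega^a/\sigma^j=Q(H)$ for a rational function $Q$ of degree at most $a$. Thus
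$$
a\dv\omega=j\dv\sigma+H^*\dv Q.
$$
Let $\Sigma'$ be the union of $\Sigma$ and the branch values of $H$. It has $n\leq|\Sigma|+2g+2N$ elements. Write $\dv Q=Q_1+Q_2$, with $Q_1$ supported in $\Sigma'$ and $Q_2$ supported outside it. The last equation shows that $Q_2$ is divisible by $a$, so
$$
\dv\omega=\tfrac1a\big(j\dv\sigma+H^*Q_1\big)+H^*(Q_2/a).
$$
Since $\deg Q_2=-\deg Q_1$, the linear equivalence class of this divisor depends only on $j$ and $Q_1$. The absolute values of the coefficients of $Q_1$ add up to at most $2a$. Hence, for each $j$, there are at most $(2n+1)^{2a}$ possibilities for the bundle $\cN^j$.

The bundle $\cM$ has $\rho^{2g}$ roots of order $\rho$. At most $\gcd(j,\rho)^{2g}\leq(\rho/2)^{2g}$ of them have a given $j$-th power. So at most
$$
k\,(2n+1)^{2a}(\rho/2)^{2g}
$$
roots must be avoided. For large $g$ this is less than $\rho^{2g}$.
\end{proof}

\section{Inner Lipschitz geometry vs. topology}\label{sec:consequences}

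We begin with two cases in which the criterion is simple. A cycle $W$ supported on $E$ is {\bf anti-nef} if $W\cdot E_v\leq0$ for all $v$.

\begin{corollary}\label{cor:simple}
Let $(\Gamma,b,m,q)$ satisfy condition (a) of Theorem \ref{main_theorem}.
\begin{enumerate}
\item If $\sum m_vq_vE_v$ is anti-nef, then the empty set is a marking, so the graph is realizable.
\item If all rates are integers, then the graph is realizable if and only if $D_v(J)\leq D_v$ for every $v$ and every cluster $J$ above $v$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) follows from \eqref{eq:balance}. In (2) we have $e_v=1$ for any choice of marked clusters, so the inequalities follow from (M2) and (M3). Conversely, if they hold, we mark all clusters.
\end{proof}

\begin{example}\label{ex:obstruction}
Take a chain of three vertices with $b=(2,2,1)$, $m=(1,1,1)$ and $q=(1,2,4)$. It satisfies (a). By adjunction, a generic polar curve would meet $E_v$ with intersection number
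$$
2g_v-2+b_v-\sum_w(m_w+m_wq_w-1)E_w\cdot E_v,
$$
which is positive for large $g_v$. However, the middle vertex has $D_v=1$ and $D_v(J)=2$. So this graph is not realizable with any genera.
\end{example}

\begin{example}
Denominators cannot be ignored. Take the minimal embedded resolution of a cusp in $\C^2$, with curves $E_1,E_2,E_3$, and blow up a general point of $E_3$ to obtain $E_4$. Then $b=(3,2,2,1)$, $m=(1,1,2,2)$ and $q=(1,2,\frac32,2)$. We have $D_3=\frac12$ and $D_3(\{E_4\})=1$. So the cluster $\{E_4\}$ must be marked, and (M2) holds only because $e_3=2$. The cluster $\{E_2\}$ cannot be marked, by (M1).
\end{example}

To return to Theorem \ref{thm:BNP}, we recall how its decomposition is read from a resolution (see \cite{BNP,Pichon} and the introduction of \cite{Cherik2}). The pieces correspond to the vertices of rate $1$, those of positive genus, those of valency at least three in the minimal good resolution, and the local maxima of the rate in the interior of a string joining such vertices. The weight of a piece is the rate of its vertex. On an adapted resolution, blowing up a double point creates a curve of rate $(m_vq_v+m_wq_w)/(m_v+m_w)$, so no such maximum is hidden inside an edge.

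We only need the following case. Suppose that every vertex either has positive genus, or is rational with two edges, one towards a smaller rate and one towards a larger rate. Then the pieces correspond to the vertices of positive genus, and the gluing tori correspond to the strings between them.

\begin{corollary}\label{cor:graphs}
Let $G$ be a graph with rational weights $q_v\geq1$, different on adjacent vertices. Assume the minimum principle: every vertex of weight $>1$ has a neighbour of smaller weight. Then $G$ is the weighted graph of the decomposition in Theorem \ref{thm:BNP} for some normal surface singularity.
\end{corollary}

\begin{proof}
Subdivide each edge of $G$, and extend $q$ so that it increases in equal rational steps along the edge. We treat the edges in increasing order of the weight of their lower end. By the minimum principle, we can take the steps so small that, in the subdivided graph $\Gamma$,
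$$
\sum_{w\sim v}(q_v-q_w)\geq0\qquad\text{whenever }q_v>1.
$$
Give all vertices the same multiplicity $M$, chosen so that every $Mq_v$ is an even integer. If $q_v>1$, let $b_v$ be the valency of $v$. If $q_v=1$, choose $b_v\geq2+\sum_{w\sim v}q_w$.

Then (a) holds and $\sum m_vq_vE_v$ is anti-nef. For the empty marking, $N_v\geq2$ for all $v$, and the new vertices are linear. Theorem \ref{main_theorem} realizes $\Gamma$ with genus $0$ at the new vertices and positive genus at the vertices of $G$. By the description above, the decomposition has graph $G$.
\end{proof}

The minimum principle holds on every adapted resolution, because $D_v>0$. So Corollary \ref{cor:graphs} imposes no further restriction on the rates.

Finally, a fixed topological type allows only finitely many systems of rates \cite{BFNP}. The next result shows that no graph with more than one vertex admits a bound independent of the genera.

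\begin{corollary}\label{cor:many}
Let $(\Gamma,b)$ be a negative definite graph with at least two vertices, and let $K\geq1$. There is $g_0$ such that, for any genera $g_v\geq g_0$, there are $K$ normal surface singularities with resolution graph $(\Gamma,b,g)$, no two of which are inner lipeomorphic. These germs are all homeomorphic.
\end{corollary}

\begin{proof}
Fix a vertex $v_0$. Let $Z=\sum z_vE_v$ be the rational cycle with $Z\cdot E_{v_0}=-1$ and $Z\cdot E_v=0$ for $v\neq v_0$. Its coefficients are positive. Consider rational cycles $F=\sum f_vE_v$ with $f_{v_0}=0$ and $F\cdot E_v<0$ for $v\neq v_0$. They form a non-empty open cone, and they satisfy $f_v>0$ for $v\neq v_0$. Choose one for which the ratios $f_v/z_v$ are distinct.

For small rational $\epsilon>0$, the cycle $Z+\epsilon F$ is anti-nef. Put $q_v=1+\epsilon f_v/z_v$ and $m_v=Mz_v$, where $M$ is a large and sufficiently divisible integer. This weighted graph satisfies (a). By Corollary \ref{cor:simple}, the empty set is a marking, and $N_v\geq2$ for all $v$. So the graph is realized with all sufficiently large genera.

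Do this for $K$ different values of $\epsilon$, and take a common bound $g_0\geq1$. Every vertex then has positive genus, so every $q_v$ is one of the weights in Theorem \ref{thm:BNP}. The largest weight is different for the $K$ germs, so no two of them are inner lipeomorphic. They are homeomorphic because they have the same resolution graph.
\end{proof}

\end{document}
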